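\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\RS}{RS}

\begin{document}

\title{A monotonicity formula for the heat content under Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the heat which leaves a set by time $t$, divided by $\sqrt t$, is non-increasing in $t$, in every dimension and on every complete weighted manifold of non-negative Ricci curvature. The sharp version in positive curvature shows that Gaussian rotation sensitivity divided by the angle is non-increasing.
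\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Foreword}

This paper concerns the monotonicity problem for the heat semigroup approximation of the perimeter. The main proof uses Bochner's formula and three classical facts, which are stated in Section~\ref{S:setting}. Everything else in it is proved here.

\subsection*{Overview}

Let $X$ be a complete Riemannian manifold with a measure $d\mu=e^{-W}d\mathrm{vol}$, and let $P_t$ be the semigroup generated by $L=\Delta-\nabla W\cdot\nabla$. The \emph{heat content} of a measurable function $f:X\to[0,1]$ is
\[
H_f(t)=\int_X(1-f)\,P_tf\,d\mu .
\]
For $f=\mathbf 1_E$ we write $H_E(t)$; this is the amount of heat that has passed from $E$ to its complement. As $t\to0$, the quantity $\sqrt{\pi/t}\,H_E(t)$ tends to the perimeter of $E$, see \cite{Led94,MPPP07} for $\R^n$ and \cite{LL21} for closed manifolds. The problem is to decide whether the convergence is monotone, that is, whether
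\begin{equation}\label{eq:question}
\frac{H_f(t)}{\sqrt t}\le\frac{H_f(s)}{\sqrt s}\qquad\text{for all }0<s<t. \tag{$*$}
\end{equation}

Partial forms of \eqref{eq:question} are basic tools in two subjects. In the theory of mean curvature flow, $t^{-1/2}H_f(t)$ is the energy dissipated by the thresholding scheme. Esedo\u glu and Otto \cite{EO15} proved \eqref{eq:question} in flat space when $\sqrt{t/s}$ is an integer. This approximate monotonicity underlies their $\Gamma$-convergence theorem and the compactness theory for the scheme \cite{LO19}. In Gauss space, $2H_E(t)$ is the rotation sensitivity of $E$ at the angle $\theta=\arccos e^{-t}$. Kindler and O'Donnell \cite{KO12} showed that it is subadditive in $\theta$, and deduced Borell's theorem \cite{Bor85} for sets of measure $1/2$ at the angles $\pi/2\ell$, $\ell\in\mathbb N$.

Both arguments cut a translation or a rotation into equal pieces and apply the triangle inequality. They therefore give an exact comparison only for integer ratios, and they need a group of symmetries. Laux and Lelmi \cite{LL21} study these energies on weighted manifolds and on graphs sampled from them. They work with blow-ups instead, and they name monotonicity of the energy as the ingredient missing for a joint limit in the sample size and the time step.

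Two weaker statements are known in the absence of symmetry. Under a lower Ricci bound, $H_E(t)$ is at most an explicit function of $t$ times the perimeter \cite{Led94,DPM21}. On doubling Dirichlet spaces with a Poincar\'e inequality and a weak Bakry--\'Emery estimate, $\sup_t t^{-1/2}H_E(t)$ is at most a constant multiple of the lower limit at $t=0$ \cite[Chapter 4]{ABC18}. We know of no published proof of \eqref{eq:question} for all ratios, even on $\R^n$.

We prove \eqref{eq:question} whenever $\Ric+\nabla^2W\ge0$. With $u=P_tf$, it amounts to
\begin{equation}\label{eq:discrepancy}
4t\int_X|\nabla u|^2\,d\mu\le\int_Xu(1-u)\,d\mu . \tag{$**$}
\end{equation}
This resembles Modica's inequality for the Allen--Cahn equation \cite{Mod85}, but it is false pointwise, already for a half-line. We deform the difference of the two integrands backwards along the heat flow. The deformation is chosen so that its time derivative is a divergence plus a sum of non-negative terms. Table~\ref{Table} lists the resulting monotone quantities.

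\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$\Ric+\nabla^2W\ge K$ & Examples & Non-increasing in $t$\\
\hline
$K=0$ & $\R^n$, tori, log-concave weights & $H_f(t)/\sqrt t$\\
$K>0$ & Gauss space, spheres & $H_f(t)/\arccos(e^{-Kt})$\\
$K<0$ & any closed weighted manifold & $e^{Kt}H_f(t)/\sqrt t$\\
\hline
\end{tabular}
\medskip
\caption{The monotone quantities.}\label{Table}
\end{table}

\subsection*{Summary of results and plan of the paper}

\subsubsection*{Part 1}
Section~\ref{S:setting} fixes the assumptions and computes the model example. Section~\ref{S:formula} proves the main result.

\begin{main}\label{T:main}
Let $(X,\mu)$ be a complete connected weighted manifold with $\Ric+\nabla^2W\ge K$, and let $f:X\to[0,1]$ be measurable. Then the function of $t$ given in Table~\ref{Table} is non-increasing on $(0,\infty)$.

If $K\ge0$ and $0<H_f<\infty$, it is strictly decreasing, with one exception, in which it is constant: $X=\R\times Y$ isometrically, $d\mu=e^{-Kr^2/2}dr\,d\mu_Y$, and $f=\mathbf 1_{\{r>0\}}$ almost everywhere.
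\end{main}

For $K<0$ an exponential correction is necessary (Example~\ref{E:model}), but we do not determine the optimal one.

Section~\ref{S:besov} treats the energies
\[
\mathcal E_p(f,t)=\int_X\int_X|f(x)-f(y)|^p\,p_t(x,y)\,d\mu(x)\,d\mu(y),
\]
where $p_t$ is the heat kernel. They define the heat semigroup Besov seminorms of \cite{ABC18}.

\begin{main}\label{T:besov}
Assume $\Ric+\nabla^2W\ge0$, and let $1\le p\le2$. If $1<p<2$, assume also that $\mu(X)<\infty$ or that $X=\R^n$ with Lebesgue measure. Then $t^{-p/2}\mathcal E_p(f,t)$ is non-increasing for every $f\in L^p(X,\mu)$.
\end{main}

\subsubsection*{Part 2}
In Section~\ref{S:euclid} we deduce that normalized fractional perimeters in $\R^n$ are log-convex in their order, and we show that Theorem~\ref{T:besov} fails for large $p$. Section~\ref{S:closed} covers multiphase thresholding energies on closed manifolds, for $\ell^1$-embeddable surface tensions. The graph energies of \cite{LL21} are not treated. Section~\ref{S:gauss} extends the Kindler--O'Donnell comparison to every pair of angles in $(0,\pi/2]$.

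\part{General theory on weighted manifolds}

\section{The heat content of a weighted manifold}\label{S:setting}

\subsection{Standing assumptions}

Throughout Part 1, $X$ is a complete connected Riemannian manifold without boundary, $W$ is smooth, and $\Ric+\nabla^2W\ge K$ for some $K\in\R$. The divergence is taken with respect to $\mu$, so that $L=\dv\nabla$. Bochner's formula gives
\begin{equation}\label{eq:bochner}
\Gamma_2(v):=\tfrac12L|\nabla v|^2-\nabla v\cdot\nabla Lv\ \ge\ |\nabla^2v|^2+K|\nabla v|^2 .
\end{equation}
We write $\Phi$ for the standard normal distribution function, $\varphi=\Phi'$, $K_\pm=\max\{\pm K,0\}$, and
\[
\kappa_K(s)=\frac{K}{e^{2Ks}-1},\qquad \kappa_0(s)=\frac1{2s},\qquad
J_K(t)=\int_0^t\sqrt{\frac{\kappa_K(s)}{2\pi}}\,ds .
\]
Thus $J_0(t)=\sqrt{t/\pi}$, and $J_K(t)=\arccos(e^{-Kt})/\sqrt{2\pi K}$ for $K>0$. We use the following known facts.
\begin{enumerate}
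\item[(F1)] The heat kernel is symmetric and positive, and $P_t1=1$. For bounded $f$, the function $P_tf$ is a smooth solution of the heat equation for $t>0$. See \cite{BGL14}.
\item[(F2)] The balls about a fixed point satisfy $\mu(B_R)\le Ce^{CR^2}$ for some $C$. See \cite{WW09}.
\item[(F3)] If $0\le f\le1$, then $|\nabla P_sf|^2\le\kappa_K(s)\,\varphi(\Phi^{-1}(P_sf))^2$. This is the Bakry--Ledoux gradient bound \cite{BL96}, \cite[Proposition 8.6.1]{BGL14}. It is proved for all such $f\in L^2$ in \cite[Proposition 3.1]{DPM21}. Being a Lipschitz bound on $\Phi^{-1}(P_sf)$, it extends to measurable $f$ by monotone approximation.
\end{enumerate}

If $f=0$ a.e.\ or $f=1$ a.e., then $H_f=0$. We exclude these two cases and set
\[
u=u_s=P_sf\in(0,1),\qquad v=v_s=\Phi^{-1}(u_s).
\]
The heat equation and (F3) become
\begin{equation}\label{eq:v}
\partial_sv=Lv-v|\nabla v|^2,\qquad|\nabla v|^2\le\kappa_K(s).
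\end{equation}

\subsection{Basic properties}

\begin{lemma}\label{L:basic}
One has $H_f(2s)=\int_Xu_s(1-u_s)\,d\mu$. The function $H_f$ is non-decreasing, and it is either finite everywhere or infinite everywhere on $(0,\infty)$.
\end{lemma}

\begin{proof}
The formula follows from (F1) and Tonelli's theorem. Jensen's inequality gives $u_{s+r}(1-u_{s+r})\ge P_r(u_s(1-u_s))$, so $H_f$ is non-decreasing. Finally,
\[
(1-f(x))f(y)\le(1-f(x))f(w)+(1-f(w))f(y),
\]
because the right side is affine in $f(w)$ and the inequality holds when $f(w)\in\{0,1\}$. Integrating against $p_s(x,w)p_t(w,y)$ yields $H_f(s+t)\le H_f(s)+H_f(t)$.
\end{proof}

Until the end of Section~\ref{S:formula} we assume that $H_f$ is finite. The next lemma justifies all our integrations by parts. It is immediate when $X$ is compact.

\begin{lemma}\label{L:cutoff}
Let $0<s_0<s_1$. On $[s_0,s_1]\times X$, let $F$ be a $C^1$ function, $Z$ a $C^1$ vector field, and $A\ge0$ and $B$ locally bounded measurable functions. Suppose that
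\[
\partial_sF=\dv Z+A+B,\qquad |F|+|B|\le Cu(1-u),\qquad|Z|\le C\varphi(v)+C\sqrt{A\,u(1-u)}.
\]
Then $A$ is integrable and
\[
\int_XF(s_1)\,d\mu-\int_XF(s_0)\,d\mu=\int_{s_0}^{s_1}\!\int_X(A+B)\,d\mu\,ds .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic}, $u(1-u)$ is integrable on $[s_0,s_1]\times X$. Let $\chi:X\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$. Put $I_R=\iint\chi^2A$. Testing the equation with $\chi^2$ gives
\[
\Bigl|\Bigl[\int_X\chi^2F\,d\mu\Bigr]_{s_0}^{s_1}-I_R-\iint\chi^2B\Bigr|
\le\frac{C'}R\int_{s_0}^{s_1}\!\int_{B_{2R}\setminus B_R}\varphi(v)\,d\mu\,ds+\frac{C'}R\sqrt{I_R}.
\]
The Gaussian tail bound $\varphi(v)\le C(1+|v|)u(1-u)$ shows that, for any $\ell>0$,
\[
\varphi(v)\le C(1+\ell R)\,u(1-u)+e^{-\ell^2R^2/2}.
\]
By (F2) we can fix $\ell$ so that $e^{-\ell^2R^2/2}\mu(B_{2R})\to0$ as $R\to\infty$. The integral of $u(1-u)$ over $[s_0,s_1]\times(X\setminus B_R)$ also tends to $0$. Hence the first error term tends to $0$. It follows that $I_R$ is bounded, so the second error term tends to $0$ as well.
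\end{proof}

Apply the lemma to $\partial_s(u(1-u))=L(u(1-u))+2|\nabla u|^2$. We find that $H_f$ is locally absolutely continuous on $(0,\infty)$, with
\begin{equation}\label{eq:Hprime}
H_f'(2s)=\int_X|\nabla u_s|^2\,d\mu\qquad\text{for a.e. }s>0 .
\end{equation}

\subsection{The model example}

\begin{example}\label{E:model}
Let $X=\R$, $d\mu=e^{-Kr^2/2}dr$ and $E=(0,\infty)$. Mehler's formula gives $u_s(r)=\Phi(\sqrt{\kappa_K(s)}\,r)$. Hence $H_E(0+)=0$, and by \eqref{eq:Hprime},
\[
H_E'(2s)=\frac{\kappa_K(s)}{\sqrt{2\pi(2\kappa_K(s)+K)}}=\sqrt{\frac{\kappa_K(2s)}{2\pi}} .
\]
Therefore $H_E=J_K$, and the first two normalizations in Table~\ref{Table} are optimal. Since $J_K(t)=\sqrt{t/\pi}\,(1-Kt/6+O(t^2))$, inequality \eqref{eq:question} fails in this example for every $K<0$.
\end{example}

\section{The monotonicity formula}\label{S:formula}

In this section we prove Theorem~\ref{T:main}. A terminal time $t>0$ is fixed, and $s$ ranges over $(0,t]$.

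\subsection{An interpolating density}

Set $\kappa=\kappa_{K_+}$. We introduce the following functions of $s$:
\begin{gather*}
\ve=\frac{K_+}{\kappa(s)},\qquad \beta=\frac{\kappa(2t)}{\kappa(s)},\qquad m=\frac{1+\beta\ve}{1-\beta},\qquad T=\sqrt{m-1},\qquad c=T\,\frac{\arctan\sqrt{\beta\ve}}{\sqrt{\beta\ve}},\\
a=\frac12+\frac\ve m,\qquad b=\frac{1-\beta}2,\qquad\omega=\beta a,\qquad\lambda=\frac{aT}c ,
\end{gather*}
where $c=T$ if $\ve=0$. On a first reading one may take $K=0$. Then
\[
\ve=0,\qquad\beta=\frac s{2t},\qquad m=\frac1{1-\beta},\qquad c=T,\qquad a=\lambda=mb=\frac12 .
\]
We differentiate in time with the operator $D=\frac1{2\kappa(s)}\partial_s$.

\begin{lemma}\label{L:param}
The parameters have the following properties.
\begin{enumerate}
\item $m$ increases strictly from $m(0+)=1$ to $m(t)=2$, and
\begin{equation}\label{eq:m}
\frac1m=1-\omega-\frac\beta2=\frac12+b-\omega .
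\end{equation}
In particular $0<\omega\le b$, with $\omega<b$ for $s<t$.
\item $DT=maT$ and $Dc=(\frac m2-1)c+(a+\frac12)T$.
\item $\lambda\ge mb$, with equality if $K\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\ve=e^{2K_+s}-1$ is non-decreasing, and $\beta$ increases strictly from $0$ to $\beta(t)=1/(2+\ve(t))$. This gives the range of $m$. The definition of $m$ reads $m-1=\beta(m+\ve)$, and division by $m$ gives \eqref{eq:m}.

(2) We have $D\kappa=-(1+\ve)\kappa$, hence $D\beta=(1+\ve)\beta$ and $D\ve=(1+\ve)\ve$. Since $T^2=\beta(1+\ve)/(1-\beta)$,
\[
2\,\frac{DT}T=(1+\ve)+\ve+\frac{\beta(1+\ve)}{1-\beta}=m+2\ve=2ma .
\]
If $K\le0$, this is also the formula for $Dc$. If $K>0$, put $y=\sqrt{\beta\ve}$. Then $Dy=(1+\ve)y$, so
\[
Dc=(ma-1-\ve)\,c+\frac{1+\ve}{1+y^2}\,T .
\]
Now use $ma-\ve=m/2$, $1+y^2=m(1-\beta)$ and $1+\ve=(m+\ve)(1-\beta)$.

(3) Since $c\le T$ and $m\le2$, we have $\lambda\ge a\ge(1+\ve)/2\ge(1+\beta\ve)/2=mb$. All these are equalities when $\ve=0$.
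\end{proof}

For $0<T\le1$ and $v\in\R$, let
\[
\Lambda_T(v)=\int_0^T\frac{e^{-(1+x^2)v^2/2}}{1+x^2}\,dx .
\]
This is $2\pi$ times Owen's function \cite{Owe56}. It is proportional to the Gaussian noise sensitivity of a half-space of measure $\Phi(v)$. The idea of following such bivariate normal probabilities along the semigroup comes from the proof of Borell's theorem by Mossel and Neeman \cite{MN15}. Here the correlation will vary with time, and we subtract a gradient term.

Differentiating under the integral gives $\Lambda_T'(v)=-e^{-v^2/2}\int_0^{Tv}e^{-y^2/2}dy$. Therefore, with $m=1+T^2$,
\begin{equation}\label{eq:Lambda}
|\Lambda_T'|\le\pi\varphi,\qquad\Lambda_T''+v\Lambda_T'=-Te^{-mv^2/2},\qquad\Lambda_1=\pi\,\Phi(1-\Phi).
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:Lambda2}
e^{-mv^2/2}\arctan T\le\Lambda_T(v)\le\Lambda_1(v).
\end{equation}

Our density on $(0,t]\times X$ is
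\begin{equation}\label{eq:F}
F=\Lambda_T(v)-k\sigma^2,\qquad\text{where}\quad k=c\,e^{-mv^2/2},\quad\sigma=\frac{|\nabla v|}{\sqrt\kappa}.
\end{equation}
By \eqref{eq:v}, \eqref{eq:Lambda2} and the inequality $x/(1-e^{-x})\le1+x$,
\begin{equation}\label{eq:bounds}
\sigma^2\le1+2K_-s,\qquad k\le\frac T{\arctan T}\,\Lambda_T(v)\le4u(1-u).
\end{equation}

\subsection{A sum of squares}

Put
\[
z=mv,\qquad\eta=\frac{Lv}\kappa,\qquad\xi=\frac{\nabla^2v(\nabla v,\nabla v)}{\kappa\,|\nabla v|^2},\qquad\rho=\frac{\Gamma_2(v)-K|\nabla v|^2}{\kappa^2},
\]
with $\xi=0$ where $\nabla v=0$. Then $\nabla k=-zk\nabla v$, and \eqref{eq:bochner} gives $\rho\ge|\nabla^2v|^2/\kappa^2\ge\xi^2$. Define
\begin{equation}\label{eq:S}
\begin{split}
S={}&2(b\rho-\omega\xi^2)+\frac\omega2\bigl(2\xi+z\sigma(1-\sigma)\bigr)^2+\beta\Bigl(\eta+z\sigma\bigl(a-\tfrac\sigma2\bigr)\Bigr)^2\\
&+(\lambda-mb)(1-\sigma^2)+m(1-\sigma)^2\bigl(b(1+\sigma)^2-\omega\sigma^2\bigr).
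\end{split}
\end{equation}
Each of the five terms is non-negative. For the first and the last this follows from $\omega\le b$. For the fourth, either $K\ge0$ and $\sigma\le1$, or $K<0$ and $\lambda=mb$.

\begin{proposition}\label{P:identity}
There is a $C^1$ vector field $Z$ on $(0,t]\times X$ such that
\begin{equation}\label{eq:identity}
\partial_sF=\dv Z+2\kappa kS-4bK_-k\sigma^2 .
\end{equation}
For every $s_0\in(0,t)$ there is a constant $C$ such that $|Z|\le C\varphi(v)+Ck\sqrt S$ on $[s_0,t]\times X$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the time derivative.} By \eqref{eq:v} and $D\kappa=-(1+\ve)\kappa$,
\[
Dv=\tfrac12(\eta-v\sigma^2),\qquad D(\sigma^2)=(1+\ve)\sigma^2+\frac2\kappa\nabla v\cdot\nabla Dv .
\]
We have $(DT)\,\partial_T\Lambda_T=aTe^{-mv^2/2}=\lambda k$. Together with \eqref{eq:Lambda}, this gives
\[
D(\Lambda_T(v))=\lambda k+\frac T{2c}\,k\sigma^2+\frac1{2\kappa}\dv\bigl(\Lambda_T'(v)\nabla v\bigr).
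\]
Lemma~\ref{L:param}(2) yields $\frac12(Dm)v^2=a(1-\frac1m)z^2$ and $\frac{Dc}c=\frac m2-1+\lambda+\frac T{2c}$. Hence
\[
Dk=k\Bigl(\frac m2-1+\lambda+\frac T{2c}-a\bigl(1-\tfrac1m\bigr)z^2-z\,Dv\Bigr).
\]
Moreover,
\[
k\,D(\sigma^2)=(1+\ve)k\sigma^2-2k(\eta-z\sigma^2)\,Dv+\frac2\kappa\dv\bigl(k\,(Dv)\nabla v\bigr).
\]
Combining the last three displays and using $\frac m2+\ve=ma$, we obtain
\[
DF=\dv Z_0+kS_0,\qquad Z_0=\frac1\kappa\Bigl(\tfrac12\Lambda_T'(v)-2k\,Dv\Bigr)\nabla v,
\]
where
\[
S_0=\lambda(1-\sigma^2)-ma\sigma^2+a\bigl(1-\tfrac1m\bigr)z^2\sigma^2+\bigl(\eta-\tfrac12z\sigma^2\bigr)\bigl(\eta-\tfrac1mz\sigma^2\bigr).
\]

\textbf{Step 2: two divergences.} Let $\psi(\sigma)=2\omega\sigma+(b-\omega)\sigma^2$ and
\[
Z_1=\frac k{\kappa^2}\Bigl(\tfrac12\nabla|\nabla v|^2-(Lv)\nabla v\Bigr),\qquad Z_2=\frac{zk}\kappa\,\psi(\sigma)\nabla v .
\]
The field $Z_2$ is $C^1$, because the map $w\mapsto|w|w$ is $C^1$. Where $\nabla v\ne0$ we have $\nabla\sigma\cdot\nabla v=\kappa\sigma\xi$, and everywhere $\nabla(zk)=(m-z^2)k\nabla v$. Using also the definition of $\Gamma_2$, we find
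\[
\dv Z_1=kS_1-\frac{K_-}\kappa\,k\sigma^2,\qquad\dv Z_2=kS_2,
\]
where
\[
S_1=\rho+\ve\sigma^2-\eta^2+z\sigma^2(\eta-\xi),\qquad S_2=(m-z^2)\sigma^2\psi+z\psi\eta+z\sigma\psi'\xi .
\]

\textbf{Step 3: the identity $S_0+2bS_1+S_2=S$.} We regard the left side as a polynomial in $\rho,\eta,\xi,z$. By \eqref{eq:m} and $\omega=\beta a$, its non-constant monomials have the coefficients
\begin{align*}
\rho:&\quad 2b,\\
\eta^2:&\quad 1-2b=\beta,\\
z\eta:&\quad-\bigl(\tfrac12+\tfrac1m\bigr)\sigma^2+2b\sigma^2+\psi=2\beta\sigma\bigl(a-\tfrac\sigma2\bigr),\\
z\xi:&\quad-2b\sigma^2+\sigma\psi'=2\omega\sigma(1-\sigma),\\
z^2:&\quad a\bigl(1-\tfrac1m\bigr)\sigma^2+\tfrac1{2m}\sigma^4-\sigma^2\psi
=\sigma^2\Bigl(\beta a^2+\tfrac\omega2-2\omega\sigma+\bigl(\tfrac\omega2+\tfrac\beta4\bigr)\sigma^2\Bigr)\\
&\qquad=\beta\sigma^2\bigl(a-\tfrac\sigma2\bigr)^2+\tfrac\omega2\sigma^2(1-\sigma)^2 .
\end{align*}
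Together they give the first line of \eqref{eq:S}. Since $\ve=m(a-\frac12)$, we have $2b\ve-ma=-m(b+\omega)$. The constant term is therefore
\[
\lambda(1-\sigma^2)-m(b+\omega)\sigma^2+m\sigma^2\psi=\lambda(1-\sigma^2)-mb\sigma^2(1-\sigma^2)-m\omega\sigma^2(1-\sigma)^2,
\]
which is the second line of \eqref{eq:S}. This proves \eqref{eq:identity} with $Z=2\kappa(Z_0-2bZ_1-Z_2)$.

\textbf{Step 4: the bound on $Z$.} On $[s_0,t]$ all the parameters are bounded, and $\kappa,\beta,\omega,b,m-1$ are bounded away from $0$. Since $\sigma$ is bounded,
\[
|Z|\le C\varphi(v)+Ck\bigl(|v|+|\eta|+\sqrt\rho\bigr).
\]
The second and third terms of \eqref{eq:S} give $\xi^2+\eta^2\le C(S+v^2)$. The first term then gives $\rho\le C(S+v^2)$. Finally, $k|v|\le C\varphi(v)$ because $m\ge m(s_0)>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Let $\mathcal F(s)=\int_XF(s)\,d\mu$. By \eqref{eq:bounds} and Proposition~\ref{P:identity}, we may apply Lemma~\ref{L:cutoff} with $A=2\kappa kS$. For $0<s_0<s_1\le t$ it gives
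\begin{equation}\label{eq:integrated}
\mathcal F(s_1)-\mathcal F(s_0)=\int_{s_0}^{s_1}\!\int_X\bigl(2\kappa kS-4bK_-k\sigma^2\bigr)\,d\mu\,ds .
\end{equation}

\emph{The initial value.} By \eqref{eq:Lambda2}, \eqref{eq:bounds} and Lemma~\ref{L:basic},
\[
\mathcal F(s)\ge-\Bigl(\frac{(1+2K_-s)\,T}{\arctan T}-1\Bigr)\pi H_f(2t).
\]
Since $T\to0$ as $s\to0$, we get
\begin{equation}\label{eq:initial}
\liminf_{s\to0}\mathcal F(s)\ge0 .
\end{equation}

\emph{The terminal value.} At $s=t$ we have $T=1$ and $m=2$. Since $e^{-v^2}|\nabla v|^2=2\pi|\nabla u|^2$,
\[
F(t)=\pi u_t(1-u_t)-\frac{2\pi c(t)}{\kappa(t)}|\nabla u_t|^2 .
\]
If $K\le0$, then $2c(t)/\kappa(t)=4t$. If $K>0$, let $\theta=\arccos e^{-2Kt}$. At time $t$ we have $\ve=(1-\cos\theta)/\cos\theta$ and $\beta\ve=\ve/(2+\ve)=\tan^2(\theta/2)$, so
\[
\frac{2c(t)}{\kappa(t)}=\frac{\theta}{\tan(\theta/2)}\cdot\frac{1-\cos\theta}{K\cos\theta}=\frac{\theta\tan\theta}K=\frac{J_K(2t)}{J_K'(2t)} .
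\]
In all cases, therefore,
\begin{equation}\label{eq:terminal}
\frac1\pi\mathcal F(t)=H_f(2t)-\frac{J_{K_+}(2t)}{J_{K_+}'(2t)}\int_X|\nabla u_t|^2\,d\mu .
\end{equation}

\emph{The case $K\ge0$.} From \eqref{eq:integrated}--\eqref{eq:terminal} we obtain the monotonicity formula
\begin{equation}\label{eq:formula}
H_f(2t)-\frac{J_K(2t)}{J_K'(2t)}\int_X|\nabla u_t|^2\,d\mu\ \ge\ \frac2\pi\int_0^t\!\int_X\kappa kS\,d\mu\,ds\ \ge\ 0 .
\end{equation}
For $K=0$ it contains \eqref{eq:discrepancy}. Since $t$ is arbitrary, \eqref{eq:Hprime} shows that the locally absolutely continuous function $H_f/J_K$ has a non-positive derivative almost everywhere.

\emph{The equality case.} Suppose that $K\ge0$ and that $H_f/J_K$ is constant on an interval. Then the left side of \eqref{eq:formula} vanishes for some $t$, so $S=0$ a.e.\ on $(0,t)\times X$. The last term of \eqref{eq:S} forces $\sigma\equiv1$. The first forces $\nabla^2v\equiv0$, because $\omega<b$. The third gives $\eta=-\ve v$, that is, $Lv=-Kv$.

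It follows that $Dv=-\frac12(1+\ve)v$, so $r=v/\sqrt\kappa$ does not depend on $s$. This function satisfies $|\nabla r|=1$ and $\nabla^2r=0$. Its gradient flow therefore splits $X$ isometrically as $\R\times Y$. The equation $Lr=-Kr$ reads $\partial_rW=Kr$, which gives the stated form of $\mu$. Letting $s\to0$ in $P_sf=\Phi(\sqrt{\kappa(s)}\,r)$ yields $f=\mathbf 1_{\{r>0\}}$. Conversely, in this situation $H_f=\mu_Y(Y)J_K$ by Example~\ref{E:model}.

\emph{The case $K<0$.} By \eqref{eq:Hprime} it suffices to prove
\begin{equation}\label{eq:negative}
\int_X|\nabla u_t|^2\,d\mu\le\Bigl(\frac1{4t}+K_-\Bigr)H_f(2t).
\end{equation}
Put $G(s)=\pi H_f(2t)-\mathcal F(s)$. By \eqref{eq:Lambda2} and Lemma~\ref{L:basic}, $G(s)\ge\int_Xk\sigma^2d\mu$. Since $4b\le2$, identity \eqref{eq:integrated} gives $G(s_1)\le G(s_0)+2K_-\int_{s_0}^{s_1}G\,ds$. Gronwall's lemma, \eqref{eq:initial} and \eqref{eq:terminal} yield
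\[
4t\int_X|\nabla u_t|^2\,d\mu=\frac{G(t)}\pi\le e^{2K_-t}H_f(2t).
\]
If $2K_-t\le1$, then $e^{2K_-t}\le1+4K_-t$, and \eqref{eq:negative} follows. If $2K_-t\ge1$, we argue pointwise. Taking $T=1$ in \eqref{eq:Lambda2} gives $\varphi(v)^2\le\frac2\pi u(1-u)$. Hence, by \eqref{eq:bounds},
\[
|\nabla u_t|^2\le\frac23\Bigl(\frac1{2t}+K_-\Bigr)u_t(1-u_t)\le\Bigl(\frac1{4t}+K_-\Bigr)u_t(1-u_t).
\]
This completes the proof. \qed

\section{Monotonicity of the Besov energies}\label{S:besov}

To pass from sets to functions we use level sets when $p=1$ and subgraphs when $1<p<2$.

\begin{proof}[Proof of Theorem~\ref{T:besov}]
For $p=1$, the layer cake formula gives, as in \cite[Section 4.3]{ABC18},
\[
\mathcal E_1(f,t)=2\int_\R H_{\{f>r\}}(t)\,dr .
\]
Theorem~\ref{T:main} with $K=0$ applies to each level set. The case $p=2$ is classical: $\mathcal E_2(f,t)=2\langle f-P_tf,f\rangle$, and one uses the spectral theorem.

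Let $1<p<2$ and $\mu(X)<\infty$. The product $X\times\R$, with the measure $d\mu\,dr$, satisfies the standing assumptions with $K=0$. For $\ell>0$ let $E_\ell=\{(x,r):r<\ell f(x)\}$. Let $N$ be a standard normal variable, and put $q(x)=\E|N+x|-\E|N|$. Integrating in $r$ and using the symmetry of $p_t$, we get
\begin{align*}
H_{E_\ell}(t)&=\iint\E\bigl(\ell f(y)-\ell f(x)-\sqrt{2t}\,N\bigr)_+\,p_t(x,y)\,d\mu(x)\,d\mu(y)\\
&=\sqrt{\frac t2}\,\Bigl(\mu(X)\,\E|N|+\iint q\Bigl(\ell\,\frac{f(y)-f(x)}{\sqrt{2t}}\Bigr)p_t(x,y)\,d\mu(x)\,d\mu(y)\Bigr).
\end{align*}
By Theorem~\ref{T:main}, the last double integral is non-increasing in $t$. The function $q$ is even and comparable to $\min\{x^2,|x|\}$. Hence
\[
\int_0^\infty q(\ell x)\,\ell^{-1-p}\,d\ell=C_p|x|^p\qquad\text{with }0<C_p<\infty .
\]
Integration against $\ell^{-1-p}d\ell$ proves the claim.

Finally, let $X=\R^n$. Since $\mathcal E_p(\cdot,t)^{1/p}$ is a seminorm bounded by $2\|\cdot\|_{L^p}$, we may assume that $f$ has compact support. For large $R$ it defines a function $f_R$ on the torus $\R^n/R\mathbb Z^n$, to which the previous case applies. For each $h\in\R^n$, the norm $\|f_R(\cdot+h)-f_R\|_{L^p}$ is at most $2\|f\|_{L^p}$, and it equals $\|f(\cdot+h)-f\|_{L^p}$ once $R$ is large. Averaging over a Gaussian $h$ gives $\mathcal E_p(f_R,t)\to\mathcal E_p(f,t)$.
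\end{proof}

\begin{remark}
The seminorm $\|f\|_{p,1/2}$ of \cite{ABC18} is $\sup_tt^{-1/2}\mathcal E_p(f,t)^{1/p}$. Under the hypotheses of Theorem~\ref{T:besov}, this supremum equals the limit at $t=0$. For $p=1$, the argument also shows that every row of Table~\ref{Table} holds with $\mathcal E_1(f,t)$ in place of $H_f(t)$.
\end{remark}

\part{Particular spaces}

\section{Euclidean spaces}\label{S:euclid}

For $E\subset\R^n$ and $0<\alpha<1$, let $\Per_\alpha(E)=\int_E\int_{E^c}|x-y|^{-n-\alpha}dx\,dy$. H\"older's inequality shows that $\Per_\alpha(E)$ is log-convex in $\alpha$. To recover the perimeter as $\alpha\to1$, one must multiply by the log-concave factor $1-\alpha$. Monotonicity shows that log-convexity survives in the following normalization.

\begin{corollary}
If $0<|E|<\infty$, the function
\[
\alpha\longmapsto(1-\alpha)\,\Gamma\Bigl(\frac{n+\alpha}2\Bigr)\Per_\alpha(E)\in(0,\infty]
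\]
is log-convex on $(0,1)$.
\end{corollary}

\begin{proof}
The function $t^{-1/2}H_E(t)$ is continuous, non-increasing, and tends to $0$ at infinity. It therefore equals $\nu((t,\infty))$ for a positive measure $\nu$ on $(0,\infty)$. Integrating the heat kernel in time gives
\[
\frac{2^\alpha}{\pi^{n/2}}\,\Gamma\Bigl(\frac{n+\alpha}2\Bigr)\Per_\alpha(E)=\int_0^\infty\frac{H_E(t)}{t^{1+\alpha/2}}\,dt=\frac2{1-\alpha}\int_0^\infty t^{(1-\alpha)/2}\,d\nu(t).
\]
The last integral is log-convex in $\alpha$ by H\"older's inequality.
\end{proof}

\begin{example}
Theorem~\ref{T:besov} fails on $\R$ for large $p$. For $f=\mathbf 1_{(0,\infty)}+\mathbf 1_{(1,\infty)}$ one has
\[
\|f(\cdot+h)-f\|_{L^p}^p=2|h|+(2^p-2)(|h|-1)_+ .
\]
Fix $\tau>0$ and take $t=\tau/(2p)$. As $p\to\infty$,
\[
\frac1{\sqrt{2p}}\bigl(t^{-p/2}\mathcal E_p(f,t)\bigr)^{1/p}\longrightarrow\tau^{-1/2}\max\{1,2e^{-1/(2\tau)}\}.
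\]
The limit equals $\sqrt{\log4}<1.18$ at $\tau=1/\log4<1$, and $2/\sqrt e>1.21$ at $\tau=1$. For an example in $L^p$, take $f-f(\cdot-R)$, whose energy tends to $2\mathcal E_p(f,t)$ as $R\to\infty$.
\end{example}

\section{Thresholding energies on closed manifolds}\label{S:closed}

Let $X$ be a closed connected weighted manifold, so that $\Ric+\nabla^2W\ge K$ for some $K\le0$. Let $\mathbf f=(f_1,\dots,f_M)$ be non-negative measurable functions with sum $1$. The thresholding energy of \cite{EO15,LL21}, with surface tensions $\sigma_{ij}$, is
\[
\mathbf E_t(\mathbf f)=\frac1{\sqrt t}\sum_{i,j}\sigma_{ij}\int_Xf_i\,P_tf_j\,d\mu .
\]
We assume that the tensions are $\ell^1$-embeddable. This means that $\sigma_{ij}=\sum_Iw_I|\mathbf 1_I(i)-\mathbf 1_I(j)|$ with $w_I\ge0$, where $I$ runs over the subsets of $\{1,\dots,M\}$. Equal tensions are an example.

\begin{corollary}
The function $e^{Kt}\mathbf E_t(\mathbf f)$ is non-increasing in $t$. Consequently, if $\mathbf f^s\to\mathbf f$ weakly in $L^2$ as $s\to0$, then
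\[
\liminf_{s\to0}\mathbf E_s(\mathbf f^s)\ge\lim_{t\to0}\mathbf E_t(\mathbf f).
\]
\end{corollary}

\begin{proof}
With $f_I=\sum_{i\in I}f_i$ we have $\mathbf E_t(\mathbf f)=2t^{-1/2}\sum_Iw_IH_{f_I}(t)$, and Theorem~\ref{T:main} applies. Since $P_t$ is compact on $L^2$, the functional $\mathbf E_t$ is weakly continuous on these configurations. Let $s\to0$ in $e^{Ks}\mathbf E_s(\mathbf f^s)\ge e^{Kt}\mathbf E_t(\mathbf f^s)$, and then let $t\to0$.
\end{proof}

For these tensions, the route of \cite{EO15} from pointwise convergence to $\Gamma$-convergence is thus available on every closed weighted manifold. The $\Gamma$-convergence itself was first proved there in \cite{LL21}, by blow-up.

\section{Gauss space and Wiener space}\label{S:gauss}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $N,N'$ be independent with law $\gamma$. The rotation sensitivity of a measurable set $E$ is
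\[
\RS_E(\theta)=\mathbb P\bigl(\mathbf 1_E(N)\ne\mathbf 1_E(N\cos\theta+N'\sin\theta)\bigr).
\]

\begin{corollary}
Let $0<\gamma(E)<1$. Then $\RS_E(\theta)/\theta$ is non-increasing on $(0,\pi/2]$. It is strictly decreasing unless $E$ agrees a.e.\ with a half-space whose boundary contains the origin.
\end{corollary}

\begin{proof}
Here $K=1$, and Mehler's formula gives $\RS_E(\theta)=2H_E(t)$ when $\cos\theta=e^{-t}$. Apply Theorem~\ref{T:main}, and use continuity at $\theta=\pi/2$. In the exceptional case $r$ is affine and $Lr=-r$, so $r$ is linear.
\end{proof}

Comparison with the angle $\pi/2$ gives $\RS_E(\theta)\ge\frac{4\theta}\pi\gamma(E)(1-\gamma(E))$. For $\gamma(E)=1/2$ this recovers Borell's inequality \cite{Bor85} at every angle in $(0,\pi/2]$.

\begin{remark}
The monotonicity also holds on an abstract Wiener space. Let $f_n$ be the conditional expectation of $\mathbf 1_E$ given the first $n$ Gaussian coordinates. Then $0\le f_n\le1$, so Theorem~\ref{T:main} applies to $f_n$ on $(\R^n,\gamma)$. Since $f_n\to\mathbf 1_E$ in $L^2$, we have $H_{f_n}(t)\to H_E(t)$ for every $t$.
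\end{remark}

\end{document}
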